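\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\Dh}{\widehat{D}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\mult}{\operatorname{mult}}

\def\cqfd{\mbox{}\nolinebreak\hfill$\Box$\medbreak\par}
\newenvironment{pf}{\noindent\textbf{Proof:}}{\cqfd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rk}{Remark}[section]

\title[Deraux's ball quotients]{A short proof of the uniformization of
Deraux's non-arithmetic ball quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deraux obtained four ball quotient orbifolds from the quotient of an
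Abelian surface by a group of order 48. We give a short proof of his
theorem, in which the four Miyaoka-Yau equalities reduce to one
relation between the multiplicities of a configuration of twelve
elliptic curves. We also use the Bolza curve to identify the three
non-arithmetic lattices.
\end{abstract}

\maketitle

\section{Introduction}

When a finite group acts on a complex torus, the quotient is a flat
orbifold, whose branch divisor comes from the mirrors of the
reflections in the group. One may try to make the curvature negative
by increasing the order of branching along that divisor.

Deraux~\cite{deraux} did this for a group $F$ of order 48 acting on
$A=(\C/\Z[i\sqrt2])^2$. The map from $A$ to $X=A/F$ is branched to
order 2 along an irreducible curve $M$, and his main theorem can be
summarized as follows (the full statement is Theorem~\ref{thm:main}).

\begin{thm}[Deraux]\label{thm:rough}
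For $p=3,4,6,\infty$, an explicit birational modification of the pair
$(X,(1-\frac1p)M)$ compactifies a ball quotient
$\Gamma_p\backslash\H^2$. The lattice $\Gamma_p$ has two cusps if
$p=6$, and one cusp otherwise.
\end{thm}

The purpose of this note is to simplify the proof. Like Deraux, we
apply the general uniformization theorem of Kobayashi, Nakamura and
Sakai~\cite{kns}. He checks its hypotheses on $X$ and its
modifications. This involves tabulating all mirrors and all isolated
fixed points, computing discrepancies on resolutions of the
singularities of $M$, evaluating two Chern numbers for each $p$, and
proving that $X$ has Picard number one.

None of these steps is needed if one computes on $A$. The mirrors
there are elliptic curves meeting transversally, and they get the
coefficient $\kappa=1-2/p$. This does not always define an orbifold
structure on $A$, but the computation does not require one. If $m_x$ is
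the number of mirrors through a multiple point $x$, we find
\begin{equation}\label{eq:identity}
  48\,(3c_2-c_1^2)=\frac{\kappa^2}{4}\sum_x m_x(4-m_x).
\end{equation}
The right hand side involves neither the isolated fixed points nor the
modification. There are 16 triple, 6 quadruple and 4 sextuple points,
so the Miyaoka-Yau equality amounts, for all four values of $p$, to
$16\cdot3=4\cdot12$. Moreover, since $K_A$ is trivial, the
log-canonical class is represented by an effective divisor supported
on the mirrors and the exceptional curves. Its positivity follows at
once for finite $p$, and by a short extra argument for $p=\infty$. No
result of~\cite{deraux} or~\cite{klein} is used.

We also give a new proof of a second result of~\cite{deraux}, where
$\Sc(p,\sigma_1)$ denotes a sporadic group of Deraux, Parker and
Paupert~\cite{dpp}.

\begin{thm}\label{thm:groups}
For $p=3,4,6$, the lattice $\Gamma_p$ is non-arithmetic and conjugate
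to $\Sc(p,\sigma_1)$.
\end{thm}

Here we use the $F$-invariant curve of genus two in $A$ found by
Koziarz, Rito and Roulleau~\cite{krr}, who showed with it that
$X\simeq\P(1,3,8)$. It yields the standard generators of
$\Sc(p,\sigma_1)$ directly, so we need neither the change of
generators nor the non-discreteness results used in~\cite{deraux}.

Our way of computing has several precedents. Chern numbers of weighted
arrangements on a blown-up surface are the subject of~\cite{bhh}, and
arrangements of elliptic curves were studied by
Hirzebruch~\cite{hirzebruch} and Holzapfel~\cite{holzapfel}. The
parameter $\kappa$ and the rule for deciding which points to blow up
are modeled on the work of Couwenberg, Heckman and
Looijenga~\cite{chl}. The local term $\beta_x^2$ below is a case of
Langer's orbifold Euler number~\cite{langer}. For the Klein
arrangement, Deraux himself describes the modifications as quotients
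of blow-ups~\cite{klein}, before carrying out the proof on the
quotient.

\section{Basic facts on ball quotients}\label{sec:basic}

We write $\H^2$ for the unit ball in $\C^2$, and
$\zeta_n=e^{2\pi i/n}$.

Let $S$ be a normal projective surface and let
$\Delta=\sum(1-\frac1{n_j})C_j$, where the $C_j$ are distinct
irreducible curves and the \emph{weights} $n_j$ are positive integers
or $\infty$. Suppose that $(S,\Delta)$ is log-canonical, and let $S'$
be the open set where it is (Kawamata) log-terminal. Over $S'$ the pair
is an orbifold; we denote its local group at $y$ by $I_y$. Put
$$
c_1^2=(K_S+\Delta)^2,\qquad
c_2=\sum_{n\geq1}\frac1n\,\chi\bigl(\{y\in S':|I_y|=n\}\bigr).
$$

\begin{thm}[Kobayashi, Nakamura, Sakai]\label{thm:kns}
Assume that $K_S+\Delta$ is nef, that it has positive degree on every
irreducible curve meeting $S'$, and that $c_1^2=3c_2>0$. Then the
orbifold $(S',\Delta|_{S'})$ is isomorphic to $\Gamma\backslash\H^2$
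for a lattice $\Gamma\subset PU(2,1)$.
\end{thm}

For ample $K_S+\Delta$, see~\cite{kns} and~\cite{kobayashi}. The version
above follows by passing to the canonical model. Indeed, a nef
log-canonical divisor on a surface is semi-ample~\cite{fujita}, so
there is a crepant birational morphism, contracting exactly the curves
of degree zero, onto a pair with ample log-canonical divisor. By
hypothesis it leaves the log-terminal locus unchanged.

The cusps of $\Gamma$ are the ends of $S'$. As $S$ is normal, they
correspond to the connected components of $S\setminus S'$.

\section{The reflection group}\label{sec:group}

Let $\theta=i\sqrt2$ and $A=(\C/\Z[\theta])^2$. Equations between
coordinates are read modulo $\Z[\theta]$, so for nonzero
$\alpha\in\Z[\theta]$ the equation $\alpha z=c$ has $|\alpha|^2$
solutions.

\begin{dfn}
The group $F$ is generated by the following involutions of $A$:
\begin{align*}
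R_1(z_1,z_2)&=\bigl(z_1,\ (1-\theta)z_1-z_2\bigr),\\
R_2(z_1,z_2)&=\bigl((\theta-1)z_1+2z_2,\ (1+\theta)z_1+(1-\theta)z_2\bigr),\\
R_3(z_1,z_2)&=\bigl(z_1-(1+\theta)(z_2-\tfrac12),\ 1-z_2\bigr).
\end{align*}
A reflection is a non-trivial element of $F$ that fixes a curve
pointwise, and its mirror is its fixed point set.
\end{dfn}

\begin{prop}\label{prop:group}
The map $-1:z\mapsto-z$ is a central element of $F$, and
$F/\{\pm1\}\simeq S_4$. The reflections are the 12 lifts of the
transpositions. They are conjugate, and their mirrors are elliptic
curves that meet transversally.
\end{prop}

\begin{pf}
The linear parts of $R_1R_2$, $R_1R_3$, $R_2R_3$ have determinant 1 and
traces $0,-1,-1$. An affine map of $\C^2$ without the eigenvalue 1 is
conjugate to its linear part, and $R_1R_2$ is linear, so
$$
(R_1R_2)^2=-1,\qquad (R_1R_3)^3=(R_2R_3)^3=1.
$$
The element $-1$ is central because $2R_j(0)=0$ for all $j$. Sending
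$(12),(23),(34)$ to $R_1,R_3,R_2$ therefore defines a surjection
$S_4\to F/\{\pm1\}$. Every proper quotient of $S_4$ identifies $(12)$
with $(34)$, while the matrices of $R_1$ and $R_2$ are not
proportional. Hence even the composition
$S_4\to F/\{\pm1\}\to PGL_2(\C)$ is injective.

The determinant of the linear part is the sign character of $S_4$. A
reflection thus has eigenvalues $1,-1$, and lies over an odd
involution, that is, a transposition. Conversely, the lifts of the
transpositions are all conjugate, since $-R_1=R_2R_1R_2$, and the fixed
point set of $R_3$ is the elliptic curve $z_2=\frac12$. Finally, the
linear parts preserve a positive Hermitian form, so a reflection is
determined by the direction of its mirror.
\end{pf}

We only need the equations of four mirrors:
\begin{equation}\label{eq:mirrors}
\begin{aligned}
R_1&:\ (1-\theta)z_1=2z_2, &\qquad -R_1&:\ z_1=0,\\
R_2&:\ (1+\theta)z_1=\theta z_2, & R_3&:\ z_2=\tfrac12.
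\end{aligned}
\end{equation}
Let $D$ be the sum of the twelve mirrors, $\Sigma$ its singular set,
and $m_x$ the number of mirrors through $x$. The centralizer of a
reflection $r$ has order $48/12$, so it is $\{\pm1,\pm r\}$. Since $-r$
is also a reflection, points of $D\setminus\Sigma$ have stabilizers of
order 2.

\begin{prop}\label{prop:points}
The set $\Sigma$ consists of four orbits, with $m_x=3,3,4,6$,
represented by
$$
\bigl(\tfrac{1+\theta}3,\tfrac12\bigr),\qquad
\bigl(\tfrac{2+\theta}6,\tfrac12\bigr),\qquad
0,\qquad a=\bigl(0,\tfrac12\bigr).
$$
For $x\in\Sigma$, the stabilizer $F_x$ is a dihedral group of order
$2m_x$ generated by two reflections. The orbit of $a$ is a fiber of the
isogeny $z\mapsto\theta z$ of $A$.
\end{prop}

\begin{pf}
Two distinct reflections generate a conjugate of one of the following
dihedral groups $W_m$, $W'_m$ of order $2m$, whose fixed points are read
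off from~\eqref{eq:mirrors}.
$$
\begin{array}{l|l|c}
\text{group}&\text{fixed points}&\text{number}\\ \hline
W_2=\langle -R_1,R_1\rangle & z_1=0,\ 2z_2=0 & 4\\
W_4=\langle -R_1,R_2\rangle & z_1=0,\ \theta z_2=0 & 2\\
W_6=\langle -R_1,R_3\rangle & a & 1\\
W_3=\langle R_1,R_3\rangle & z_2=1/2,\ (1-\theta)z_1=0 & 3\\
W_3'=\langle R_2,R_3\rangle & z_2=1/2,\ (1+\theta)z_1=\theta/2 & 3
\end{array}
$$
Indeed, equal transpositions give $W_2$ and disjoint ones give $W_4$.
Otherwise we can conjugate the pair to $(R_3,\pm R_1)$ or
$(R_3,\pm R_2)$, and a minus sign gives the full preimage of a subgroup
$S_3$, which is conjugate to $W_6$.

The size of the orbit of $0$ divides $[F:W_4]=6$. The points
$$
0,\quad R_3(0)=(\tfrac{1+\theta}2,0),\quad
R_1R_3(0)=(\tfrac{1+\theta}2,\tfrac12),\quad
R_2R_3(0)=(\tfrac12,\tfrac12)
$$
are distinct, so $F_0=W_4$. This group has index two in a Sylow
subgroup, which must then exchange its two fixed points.

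We have $R_1a=R_3a=a$ and $R_2a=a+(0,\theta/2)$. As $W_6$ is a maximal
subgroup, $F_a=W_6$. The same formulas show that the four-point set
$a+\ker\theta$ is $F$-invariant, so it is the orbit of $a$. The group
$W_2$ gives nothing new: its fixed points are $a$, $R_2a$ and those
of $W_4$.

Of the three fixed points of $W_3$, one is the fixed point of
$\langle W_3,-1\rangle$, which is conjugate to $W_6$, and the other two
are exchanged by $-1$. The stabilizer of the latter is $W_3$, because a
larger subgroup without $-1$ would map onto $S_4$, whereas both lifts of
$(12)(34)$ have square $-1$. So $W_3$ gives one new orbit, and so does
$W'_3$ for the same reason. These two orbits differ. Otherwise $W_3$
would be conjugate to $W'_3$, and the conjugating element could be
chosen to centralize $R_3$; but $\pm1$ and $\pm R_3$ normalize $W_3$.
\end{pf}

Thus $D$ has 16 triple, 6 quadruple and 4 sextuple points. Every mirror
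$T$ has $T^2=0$, so
\begin{equation}\label{eq:D2}
D^2=\sum_{x\in\Sigma}m_x(m_x-1)=288,\qquad D\cdot T=24.
\end{equation}
Note that $D\cdot C>0$ for every curve $C\subset A$, because $D$
contains a fiber of each of the two projections of $A$.

\section{Statement of the main result}\label{sec:statement}

Let $M$ be the image of $D$ in $X=A/F$; it is irreducible by
Proposition~\ref{prop:group}. Let $p_{13},p_{23},p_{12},q\in X$ be the
four orbits in Proposition~\ref{prop:points}, in that order.

\begin{dfn}\label{dfn:models}
The surfaces $Y$, $Z$, $W$ are the quotients by $F$ of the blow-up of
$A$ at all points above $\{q\}$, $\{q,p_{12}\}$,
$\{q,p_{12},p_{13},p_{23}\}$ respectively. We write
$E_q,E_{12},E_{13},E_{23}$ for their exceptional curves over $X$, and
keep the letter $M$ for the strict transforms of $M$.
\end{dfn}

\begin{rk}\label{rk:models}
These are the surfaces of~\cite{deraux}, where $q$ is called
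$p_{13(21)^2}$ and the exceptional curves are called $E,F,G,H$. Indeed,
near $x\in\Sigma$ there are coordinates $(s,t)$ in which the basic
invariants of $F_x$ are $u=st$ and $v=(s^m+t^m)/2$, with $m=m_x$. Then
$M$ is given by $v^2=u^m$, and the quotient of the blow-up is the
weighted blow-up of the $(u,v)$-plane with weights proportional to
$(2,m)$. Deraux performs $3,2,3$ successive blow-ups for $m=6,4,3$ and
contracts all exceptional curves but the last. That curve has weights
$(1,3),(1,2),(2,3)$ respectively, so the result is the same.
\end{rk}

\begin{thm}\label{thm:main}
In each row of the following table, $(S',\Delta|_{S'})$ is an orbifold
isomorphic to $\Gamma_p\backslash\H^2$, for a lattice
$\Gamma_p\subset PU(2,1)$ with the indicated number of cusps.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|l|c|c}
p&S&\Delta&S\setminus S'&\text{cusps}\\ \hline
3&X&\frac23M&\{q\}&1\\
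4&Y&\frac34M+\frac34E_q&\{p_{12}\}&1\\
6&Z&\frac56M+\frac12E_q+\frac56E_{12}&\{p_{13},p_{23}\}&2\\
\infty&W&M+\frac12(E_{12}+E_{13}+E_{23})&M&1
\end{array}
$$
\end{thm}

\section{Proof of the main result}\label{sec:proof}

We first describe the four pairs by a single formula. Set
$$
\kappa=1-\frac2p,\qquad \beta_x=\frac{m_x\kappa}2-1\quad(x\in\Sigma).
$$
The values of $\beta_x$ are as follows.
$$
\begin{array}{c|c|ccc}
p&\kappa&m_x=3&m_x=4&m_x=6\\ \hline
3&1/3&-1/2&-1/3&0\\
4&1/2&-1/4&0&1/2\\
6&2/3&0&1/3&1\\
\infty&1&1/2&1&2
\end{array}
$$
In every case $S=\Ah/F$, where $\pi:\Ah\to A$ is the blow-up of
$\Sigma^+=\{x\in\Sigma:\beta_x>0\}$. Let $f:\Ah\to S$ be the quotient
map, $\Dh$ the strict transform of $D$, and $\E_x$ the exceptional curve
over $x\in\Sigma^+$.

If $f$ has ramification index $e$ along a curve whose image has weight
$n$, then the coefficient of that curve in $f^*(K_S+\Delta)-K_{\Ah}$ is
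$1-e/n$. Along $\Dh$ we have $e/n=2/p=1-\kappa$. Along $\E_x$, the index
$e$ is the number of scalars in $F_x$, namely 1 for $m_x=3$ and 2
otherwise, and comparing the two tables gives $e/n=\beta_x$. Hence
\begin{equation}\label{eq:pullback}
L:=f^*(K_S+\Delta)=K_{\Ah}+\kappa\Dh+\sum_{\Sigma^+}(1-\beta_x)\E_x.
\end{equation}
Since $K_{\Ah}=\sum\E_x$ and $\pi^*D=\Dh+\sum m_x\E_x$, this can be
written
\begin{equation}\label{eq:L}
L\equiv\kappa\Dh+\sum_{\Sigma^+}(2-\beta_x)\E_x
 =\kappa\,\pi^*D-3\sum_{\Sigma^+}\beta_x\E_x.
\end{equation}
We now check the hypotheses of Theorem~\ref{thm:kns}.

\subsection{Log-canonical singularities}

\begin{prop}\label{prop:lc}
The pair $(S,\Delta)$ is log-canonical, and its log-terminal locus is
the set $S'$ of Theorem~\ref{thm:main}.
\end{prop}

\begin{pf}
A pair is log-canonical, or log-terminal, if and only if its crepant
pull-back by a finite surjective map is, negative coefficients being
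allowed~\cite[Proposition~5.20]{kollarmori}. So we may use the boundary
in~\eqref{eq:pullback}. Its coefficients are less than 1, except that
$\kappa=1$ for $p=\infty$. It has normal crossings away from the points
$x\in\Sigma\setminus\Sigma^+$. At such a point, one blow-up gives
normal crossings, with discrepancy $1-m_x\kappa=-1-2\beta_x\geq-1$. Thus
the pair is log-canonical, and it fails to be log-terminal exactly at
the points with $\beta_x=0$, and along $\Dh$ when $p=\infty$.
\end{pf}

\subsection{Miyaoka-Yau equality}

\begin{prop}\label{prop:my}
Formula~\eqref{eq:identity} holds, and $c_1^2=3c_2>0$.
\end{prop}

\begin{pf}
From~\eqref{eq:D2} and~\eqref{eq:L} we get
\begin{equation}\label{eq:c1}
48\,c_1^2=L^2=\kappa^2\sum_\Sigma m_x(m_x-1)-9\sum_{\Sigma^+}\beta_x^2.
\end{equation}

For $y\in\Ah$, put $w(y)=|F_y|/|I_{f(y)}|$ if $f(y)\in S'$, and
$w(y)=0$ otherwise. The sum of $w$ over the fiber above $z\in S'$ is
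$48/|I_z|$, so $48\,c_2$ is the Euler characteristic of $\Ah$ weighted
by $w$. We claim that
\begin{itemize}
\item[(a)] $w(x)=\beta_x^2$ for $x\in\Sigma\setminus\Sigma^+$;
\item[(b)] at any other point $y$, the value $w(y)$ is a product, with
a factor $1-\kappa$ if $y\in\Dh$ and a factor $\beta_x$ if $y\in\E_x$.
\end{itemize}
Outside $f^{-1}(S')$ both formulas give 0, as they should.

In case~(a) with $\beta_x<0$, the pair $(p,m_x)$ is $(3,3)$, $(3,4)$ or
$(4,3)$. The plane with weight $p$ along $v^2=u^{m_x}$ is then the
quotient of $\C^2$ by the Shephard-Todd group $G_4$, $G_5$ or $G_8$, of
order 24, 72 or 96 (see~\cite{shephardtodd},~\cite{bannai}). This gives
$w(x)=\frac6{24},\frac8{72},\frac6{96}$, as claimed.

In case~(b), if $y$ lies on neither $\Dh$ nor any $\E_x$, then
$I_{f(y)}=F_y$. Otherwise $F_y$ preserves each of the one or two
branches through $y$, so it is diagonal in local coordinates
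$(s_1,s_2)$ in which these branches are axes. Let $e_j$ and $n_j$ be the
ramification index and the weight along $s_j=0$, both equal to 1 if this
axis is not a branch. The quotient by the reflection subgroup of $F_y$
has coordinates $s_j^{e_j}$, and an orbifold chart is obtained by
extracting their $n_j$-th roots. So $|I_{f(y)}|=n_1n_2|F_y|/(e_1e_2)$ and
$w(y)=\frac{e_1}{n_1}\frac{e_2}{n_2}$, which proves~(b).

In particular, the total contribution of a curve $\E_x$ is
$$
\beta_x(2-m_x)+m_x\beta_x(1-\kappa)=-2\beta_x^2=\beta_x^2-3\beta_x^2.
$$
As $A$ and the mirrors have Euler characteristic zero,
$\chi(D\setminus\Sigma)=-\sum m_x$ and $\chi(A\setminus D)=\sum(m_x-1)$.
Therefore
\begin{equation}\label{eq:c2}
\begin{aligned}
48\,c_2&=\sum_\Sigma\bigl(m_x-1-(1-\kappa)m_x+\beta_x^2\bigr)
          -3\sum_{\Sigma^+}\beta_x^2\\
       &=\frac{\kappa^2}4\sum_\Sigma m_x^2-3\sum_{\Sigma^+}\beta_x^2.
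\end{aligned}
\end{equation}
The sums over $\Sigma^+$ in~\eqref{eq:c1} and~\eqref{eq:c2} cancel in
$3c_2-c_1^2$, which leaves~\eqref{eq:identity}. Finally
$\sum m_x(4-m_x)=16\cdot3-4\cdot12=0$, and~\eqref{eq:c1} gives
$L^2=32,63,86,54$ for $p=3,4,6,\infty$.
\end{pf}

\subsection{Positivity}

\begin{prop}\label{prop:positive}
The class $L$ has positive degree on every irreducible curve in $\Ah$,
except that for $p=\infty$ it has degree zero on the components of $\Dh$.
\end{prop}

\begin{pf}
By~\eqref{eq:L}, we have $L\cdot\E_x=3\beta_x>0$. The twelve components
of $\Dh$ all have the same degree, namely
$$
\frac1{12}L\cdot\Dh=24\kappa-\frac14\sum_{\Sigma^+}m_x\beta_x
=8,\ 9,\ 8,\ 0\qquad\text{for }p=3,4,6,\infty.
$$
Any other curve is the strict transform of a curve $C\subset A$, and it
meets $\pi^{-1}(D)$. For finite $p$, all components of $\pi^{-1}(D)$ have
positive coefficient in $\kappa\Dh+\sum(2-\beta_x)\E_x$, and we are done.

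For $p=\infty$, the coefficient vanishes above the sextuple points. The
strict transform of $C$ could have degree zero only if it met
$\pi^{-1}(D)$ nowhere else. In that case $C\cdot D=6N$, where $N>0$ is
the sum of the multiplicities of $C$ at the four sextuple points. We
show that this is impossible.

Let $B$ be the image of $C$ under the isogeny $\theta$, let $d$ be the
degree of $C\to B$, and let $k=\mult_{\theta a}B$. The isogeny is
\'etale and its fiber over $\theta a$ is the set of sextuple points, so
$N=dk$. Since $\theta^*D\equiv|\theta|^2D=2D$, the projection formula
gives $B\cdot D=12k$. By the Hodge index theorem,
$B^2\leq(12k)^2/288=k^2/2$. The geometric genus $g$ of $B$ then
satisfies
$$
2g-2\leq B^2-k(k-1)\leq k-\frac{k^2}2<2.
$$
A curve of geometric genus at most 1 in a torus is a smooth elliptic
curve, so $k=1$ and $B\cdot D=12$. By~\eqref{eq:D2}, $B$ is not a
translate of a mirror, so it meets each of the twelve mirrors exactly
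once. The mirrors $z_1=0$ and $z_2=\frac12$ show that $B$ is the graph
of an automorphism $z_2=\pm z_1+c$ of $\C/\Z[\theta]$. But such a graph
meets the mirror of $R_1$ in $|1-\theta\mp2|^2\geq3$ points, a
contradiction.
\end{pf}

Since $f$ is finite, Propositions~\ref{prop:lc}, \ref{prop:my}
and~\ref{prop:positive} give all the hypotheses of
Theorem~\ref{thm:kns}. The set $S\setminus S'$ has $1,1,2,1$ connected
components for $p=3,4,6,\infty$. This completes the proof of
Theorem~\ref{thm:main}.

\begin{rk}
In the arXiv version of~\cite{deraux}, the divisor $K_S+\Delta$ is
stated to be ample for $p=\infty$ as well. It actually has degree zero
on $M$, which is why we allowed nef divisors in Theorem~\ref{thm:kns}.
\end{rk}

\subsection{Identifying the groups}

We end with the proof of Theorem~\ref{thm:groups}, so $p$ is now 3, 4
or 6. The group $\Sc(p,\tau)$ is generated by $R,J\in SU(2,1)$, where
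$R$ is a complex reflection with eigenvalues
$\xi^2,\bar\xi,\bar\xi$ for $\xi=\zeta_{3p}$, the matrix $J$ has
eigenvalues $1,\zeta_3,\bar\zeta_3$, and $\tr(RJ)=\tau$
(see~\cite{dpp}). These data determine an irreducible pair $(R,J)$ up to
conjugacy. Indeed, if $e$ is a unit $\xi^2$-eigenvector of $R$, then
$e,Je,J^2e$ is a basis, whose Gram matrix is determined by
$\langle Je,e\rangle=\tau/(\xi^2-\bar\xi)$. The relevant parameter is
$\sigma_1=\theta-1$.

We quote three results, none of which was used for
Theorem~\ref{thm:main}.
\begin{enumerate}
\item The surface $A$ contains a smooth $F$-invariant curve $\Theta$ of
genus two, the Bolza curve~\cite[\S4]{krr}.
\item If $H$ is a smooth connected curve with $H^2>0$ on a smooth
projective surface $V$, and $H$ meets a curve $C$ transversally at
smooth points of $C$, then $\pi_1(H\setminus C)\to\pi_1(V\setminus C)$
is onto. This is Nori's weak Lefschetz theorem~\cite{nori}, applied to a
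tubular neighborhood of $H$.
\item A non-cocompact arithmetic lattice in $PU(2,1)$ is conjugate in
$PGL_3(\C)$ to a subgroup of $PGL_3(K)$, with $K$ imaginary quadratic.
Indeed, it is commensurable with a Picard modular
group~\cite[\S3.1]{stover}, whose commensurator is the group of rational
points of the adjoint group~\cite{borel}.
\end{enumerate}

\begin{pf} (of Theorem~\ref{thm:groups})
No non-trivial element of $F$ fixes a curve of genus two pointwise, so
the orbifold $\Theta/F$ has Euler characteristic $-2/48$. The only such
orbifold is the sphere with cone points of orders $2,3,8$. Stabilizers of
points of $\Theta$ are cyclic, so $\Theta$ avoids $\Sigma$. It does meet
$D$, necessarily in the orbit with stabilizers of order 2. The
intersection is transverse, since the reflection acts by $-1$ on the
tangent line to $\Theta$.

By~(2), and because $\Theta^2=2$, the map
$\pi_1(\Theta\setminus D)\to\pi_1(A\setminus D)$ is onto. The same then
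holds for the orbifold fundamental groups of the quotients by $F$.
Moreover $(A\setminus D)/F$ is the complement of a divisor in
$\Gamma_p\backslash\H^2$, so its orbifold fundamental group maps onto
$\Gamma_p$.

Inside $\Gamma_p\backslash\H^2$, the curve $\Theta/F$ has cone points of
orders $p,3,8$. We have thus obtained a surjection from the $(p,3,8)$
triangle group to $\Gamma_p$, together with an equivariant holomorphic
immersion of the disk in $\H^2$. The standard rotations map to
generators $R,J,P$ of $\Gamma_p$ with $RJP=1$. Each of them fixes a point
of the immersed disk, with eigenvalue $\zeta_p,\zeta_3,\zeta_8$
respectively along the disk.

The element $R$ lies in the local group at a smooth point of $M$, so it
is a complex reflection of angle $2\pi/p$. The derivatives of $J$ and $P$
are conjugate to linear parts of elements of $F$ of orders 3 and 8. These
lie over a 3-cycle and a 4-cycle, and have determinants $1$ and $-1$. So,
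up to scalars, matrices for $J$ and $P$ have eigenvalues
$(1,\zeta_3,\bar\zeta_3)$ and $(1,\zeta_8,\zeta_8^3)$. Consider the class
function $t=\tr^3/\det$ on $PGL_3(\C)$. Since $\zeta_8+\zeta_8^3=\theta$,
$$
t(RJ)=t(P^{-1})=-(1-\theta)^3=\sigma_1^3=5+\theta.
$$
Lift $R$ and $J$ to $SU(2,1)$ with the eigenvalues prescribed above.
Multiplying $J$ by a cube root of unity, we can arrange that
$\tr(RJ)=\sigma_1$. A lattice acts irreducibly on $\C^3$, so $\Gamma_p$
is conjugate to $\Sc(p,\sigma_1)$.

If $\Gamma_p$ were arithmetic, then by~(3) the values of $t$ on
$\Gamma_p$ would lie in one imaginary quadratic field, which would have
to be $\Q(i\sqrt2)$. But $t(R)=(2+\zeta_p)^3/\zeta_p$ lies in $\Q(i)$ or
$\Q(i\sqrt3)$, and its imaginary part
$2\sin\frac{2\pi}p\,(\cos\frac{2\pi}p-1)$ is not zero.
\end{pf}

\end{document}
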